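# Stabilizing a quantum particle in a decaying potential without dispersive estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Mirrahimi's theorem on the approximate feedback stabilization of a bound state of a Schrödinger operator with mixed spectrum. The Lyapunov identity makes the control square integrable. Averaging the control against one transition frequency then shows that the corresponding bound state empties. The proof uses no dispersive estimate, no compactness argument and no invariance principle. One quadratic feedback law works in every dimension and for every bounded dipole moment.

## 1. The theorem and earlier work

Inner products are antilinear in the first variable. For real functions $V,\mu$ on $\mathbb R^N$ and a real control $u$, consider
$$
i\partial_t\Psi=(H_0-u(t)\mu)\Psi,\qquad H_0=-\Delta+V,\qquad \Psi(0)=\Psi_0,\qquad \|\Psi_0\|_{L^2}=1. \tag{1}
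$$

Mirrahimi's decay assumption **(A)** is that zero is neither an eigenvalue nor a resonance of $H_0$, and that:

- for $N=1$, $(1+|x|)V\in L^1$;
- for $N=2$, $|V(x)|\le C(1+|x|)^{-3-\delta}$ for some $\delta>0$;
- for $N=3$, $V\in L^{3/2-\delta}\cap L^{3/2+\delta}$ for some $\delta>0$;
- for $N\ge4$, $\widehat V\in L^1$, and $(1+|x|^2)^{\gamma/2}V$ is a bounded multiplier of $H^\nu$ for some $\nu>0$ and $\gamma>N+4$.

The setting of [6, §1.1] is the known spectral decomposition under (A): finitely many bound states, and purely absolutely continuous spectrum on $[0,\infty)$. We use only the following part of it.

**(S)** The eigenfunctions of the self-adjoint operator $H_0$ span a finite-dimensional space, and all its eigenvalues belong to the discrete spectrum.

For (S), see [9, Chapter XIII], the references in [6, §1.1], and [5] for rough potentials in dimension three. Assume that this space is nonzero. Let $\phi_0,\dots,\phi_M$ be an orthonormal basis of it, with $H_0\phi_j=\lambda_j\phi_j$. The target $\phi_0$ need not be the ground state.

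**Theorem 1 (Mirrahimi [6]).** *Assume (A), and let $\mu\in L^p\cap L^\infty$ for some $p\ge2$. Suppose that:*

- **A1.** $\Psi_0=\sum_{j=0}^M\alpha_j\phi_j$.
- **A2.** $\alpha_0\ne0$.
- **A3.** *The differences $\lambda_j-\lambda_k$, over ordered pairs with $j\ne k$, are all distinct.*
- **A4.** $\langle\phi_j,\mu\phi_k\rangle\neq0$ *for all $j\ne k$.*

*Then for every $\epsilon>0$ there is an explicit feedback law $u=u_\epsilon(\Psi)$ for which (1) has a unique global weak solution. It has norm one, belongs to $C^0(\mathbb R_+;L^2)\cap C^1(\mathbb R_+;H^{-2})$, and satisfies*
$$
\liminf_{t\to\infty}|\langle\phi_0,\Psi(t)\rangle|^2>1-\epsilon .
$$
*If $\mu$ is a bounded multiplier of $H^2$, the solution is strong: it belongs to $C^0(\mathbb R_+;D(H_0))\cap C^1(\mathbb R_+;L^2)$.*

A weak solution is one that satisfies Duhamel's formula. In [6] the domain $D(H_0)$ is identified with $H^2$; we return to this point in Section 3.

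### Earlier work

The only proof of Theorem 1 that I know is the original one. It rests on four $L^1\to L^\infty$ dispersive estimates, one for each case of (A), due to Goldberg–Schlag, Schlag, Goldberg and Journé–Soffer–Sogge. These are combined with the exponential decay of eigenfunctions to prove local decay of the continuous part of the solution. The proof then extracts weak limits, shows that the closed-loop flow is continuous in an auxiliary seminorm, and applies a LaSalle argument. A second, nonquadratic feedback is needed when $N=1$ or $p\ge 2N$.

Weak LaSalle arguments go back to Ball and Slemrod [1]. Beauchard–Mirrahimi [2] and Beauchard–Nersesyan [3] used them for Schrödinger equations on bounded domains, where the spectrum is discrete. Chambrion [4] used averaging at a transition frequency to construct open-loop controls, including for an example with mixed spectrum.

### What is new

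We keep Mirrahimi's Lyapunov function and quadratic feedback. We replace the whole convergence analysis by one inequality along the actual trajectory, namely (7) below. Its proof needs only the spectral theorem and elementary calculus.

The argument also gives more than Theorem 1:

- The dipole moment need only be bounded, and the same feedback works in all cases.
- Assumption (A) matters only through (S). Zero resonances and singular continuous spectrum would do no harm.
- The population of $\phi_0$ converges, to a limit at least $1-\epsilon+\epsilon|\alpha_0|^2$ when $0<\epsilon<1$.
- The solution is strong without the multiplier assumption on $\mu$.

The ingredients are classical. Comparing a controlled trajectory with the free flow over a fixed time window is a standard device in bilinear stabilization. The average in Step 2 is the one behind the rotating wave approximation (see [4]). We evaluate it by von Neumann's mean ergodic theorem, much as in proofs of the RAGE theorem. Hypotheses concerning only the transitions from the target, like (H1) and (H2) below, appear in [7, 3].

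## 2. A Hilbert space theorem

Let $H_0$ be any self-adjoint operator on a complex Hilbert space $X$. Let $B$ be a bounded self-adjoint operator, and put $b=\|B\|$. Let $\phi_0,\dots,\phi_M$ be unit eigenvectors of $H_0$ for distinct simple eigenvalues $\lambda_0,\dots,\lambda_M$. In this section $H_0$ may have other eigenvalues.

Write $P_j$ for the orthogonal projection onto $\mathbb C\phi_j$. Fix $0<\epsilon<1$ and set
$$
A=P_0+(1-\epsilon)\sum_{j=1}^MP_j,\qquad
F(\psi)=\langle\psi,i[A,B]\psi\rangle=-2\operatorname{Im}\langle A\psi,B\psi\rangle .
$$
Then $0\le A\le1$, and $A$ commutes with $e^{itH_0}$. The closed-loop equation is
$$
\Psi(t)=e^{-itH_0}\Psi_0+i\int_0^t u(s)\,e^{-i(t-s)H_0}B\Psi(s)\,ds,\qquad u(t)=F(\Psi(t)). \tag{2}
$$

**Theorem 2.** *Suppose that for each $j=1,\dots,M$, with $\omega_j=\lambda_j-\lambda_0$:*

- **(H1)** $\beta_j:=\langle\phi_j,B\phi_0\rangle\ne0$.
- **(H2)** *For $0\le k\le M$, the number $\lambda_k+\omega_j$ is an eigenvalue of $H_0$ only if $k=0$, and $\lambda_k-\omega_j$ is an eigenvalue only if $k=j$.*

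*Let $\|\Psi_0\|=1$. Then:*

**(a)** *Equation (2) has a unique continuous solution on $\mathbb R_+$, and $\|\Psi(t)\|=1$.*

**(b)** *If $\langle\Psi_0,A\Psi_0\rangle>1-\epsilon$, then $\langle\phi_j,\Psi(t)\rangle\to0$ for $1\le j\le M$, and the following limit exists and satisfies*
$$
\lim_{t\to\infty}|\langle\phi_0,\Psi(t)\rangle|^2\ \ge\ \langle\Psi_0,A\Psi_0\rangle .
$$

**(c)** *If $\Psi_0\in D(H_0)$, then $\Psi\in C^0(\mathbb R_+;D(H_0))\cap C^1(\mathbb R_+;X)$.*

### Proof of (a) and (b)

**Step 1. The solution is global and $u\in L^2$.** Put
$$
\Phi(t)=e^{itH_0}\Psi(t),\qquad B(t)=e^{itH_0}Be^{-itH_0},\qquad K(t)=i[A,B(t)].
$$
Equation (2) is equivalent to the ordinary differential equation
$$
\dot\Phi=iu\,B(t)\Phi,\qquad u=\langle\Phi,K(t)\Phi\rangle,\qquad \Phi(0)=\Psi_0. \tag{3}
$$
Its right side is continuous in $(t,\Phi)$ and Lipschitz in $\Phi$ on bounded sets, uniformly in $t$. So it has a unique local solution. Since $u$ is real and $B(t)$ is self-adjoint, $\|\Phi\|$ is constant, and the solution is global. This proves (a).

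Let $W(t)=\langle\Psi,A\Psi\rangle=\langle\Phi,A\Phi\rangle\in[0,1]$. By (3),
$$
\dot W=u\,\langle\Phi,i[A,B(t)]\Phi\rangle=u^2 .
$$
Hence $W$ increases to a limit $W_\infty\ge W(0)$, and $u\in L^2(\mathbb R_+)$. By Cauchy–Schwarz, for each fixed $T>0$,
$$
\int_t^{t+T}|u|\longrightarrow0\qquad(t\to\infty). \tag{4}
$$

**Step 2. Averaging isolates one transition.** Let $\Pi_E$ be the orthogonal projection onto $\ker(H_0-E)$. For $E\in\mathbb R$ and $v\in X$,
$$
\frac1T\int_0^Te^{is(H_0-E)}v\,ds\longrightarrow\Pi_Ev\qquad(T\to\infty). \tag{5}
$$
Indeed, $T^{-1}\int_0^Te^{is(x-E)}ds$ has modulus at most $1$ and tends pointwise to $\mathbf 1_{\{E\}}(x)$. So (5) follows from the spectral theorem and dominated convergence.

Fix $j\in\{1,\dots,M\}$ and define, with the integral taken in the strong sense,
$$
B_T=\frac1T\int_0^Te^{-i\omega_js}B(s)\,ds,\qquad R=P_jBP_0 .
$$
Since $B(s)\phi_k=e^{is(H_0-\lambda_k)}B\phi_k$, (5) and (H2) give, for $0\le k\le M$,
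$$
B_T\phi_k\to\Pi_{\lambda_k+\omega_j}B\phi_k=R\phi_k,\qquad
B_T^*\phi_k\to\Pi_{\lambda_k-\omega_j}B\phi_k=R^*\phi_k .
$$
These limits say that $(B_T-R)P_k$ and $P_k(B_T-R)$ tend to zero in operator norm. As $A$ is a finite linear combination of the $P_k$, it follows that $[A,B_T]\to[A,R]$ in norm. Also $AR=(1-\epsilon)R$ and $RA=R$, so $[A,R]=-\epsilon R$. Therefore
$$
r_T:=\big\|[A,B_T]+\epsilon R\big\|\longrightarrow0\qquad(T\to\infty). \tag{6}
$$

**Step 3. The main inequality.** For $t\ge0$ and $0\le s\le T$, compare
$$
u(t+s)=\langle\Phi(t+s),K(t+s)\Phi(t+s)\rangle
$$
with
$$
\langle\Psi(t),K(s)\Psi(t)\rangle=\langle\Phi(t),K(t+s)\Phi(t)\rangle .
$$
Since $\|K(t+s)\|\le2b$ and $\|\dot\Phi\|\le b|u|$,
$$
\big|u(t+s)-\langle\Psi(t),K(s)\Psi(t)\rangle\big|
\le4b\,\|\Phi(t+s)-\Phi(t)\|\le4b^2\int_t^{t+T}|u| .
$$
Multiply the difference by $e^{-i\omega_js}$ and average over $s\in[0,T]$. This gives
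$$
\big|\langle\Psi(t),[A,B_T]\Psi(t)\rangle\big|\le\Big(\frac1T+4b^2\Big)\int_t^{t+T}|u| .
$$
Write $a_k(t)=\langle\phi_k,\Psi(t)\rangle$, so that $\langle\Psi,R\Psi\rangle=\beta_ja_0\overline{a_j}$. By the definition of $r_T$,
$$
\boxed{\ \epsilon\,|\beta_j|\,|a_0(t)\,a_j(t)|\ \le\ r_T+\Big(\frac1T+4b^2\Big)\int_t^{t+T}|u|\ } \tag{7}
$$
Let $t\to\infty$ using (4), and then $T\to\infty$ using (6). Since $\beta_j\ne0$, we obtain $a_0(t)a_j(t)\to0$.

**Step 4. Conclusion.** By Bessel's inequality,
$$
W(0)\le W(t)=|a_0(t)|^2+(1-\epsilon)\sum_{j=1}^M|a_j(t)|^2\le1-\epsilon+\epsilon|a_0(t)|^2. \tag{8}
$$
Since $W(0)>1-\epsilon$, the modulus $|a_0(t)|$ stays bounded away from zero. Step 3 therefore gives $a_j(t)\to0$ for every $j\ge1$. The equality in (8) now yields $|a_0(t)|^2\to W_\infty\ge W(0)$. This proves (b). ∎

### Proof of (c)

This is standard semigroup regularity (compare [8, §6.1]); we include the argument. Put $U(t)=e^{-itH_0}$ and $G(t)=iu(t)B\Psi(t)$. The map $\psi\mapsto iF(\psi)B\psi$ is Lipschitz on the unit sphere, say with constant $L$. So (2) and Gronwall's lemma give, for $h>0$,
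$$
\|\Psi(t+h)-\Psi(t)\|\le e^{Lt}\|\Psi(h)-\Psi_0\|\le e^{Lt}\big(\|H_0\Psi_0\|+2b^2\big)h .
$$
Thus $G$ is locally Lipschitz. Being Hilbert space valued, it is a primitive of a locally bounded measurable function $G'$. Hence $\Psi(t)=U(t)\Psi_0+\int_0^tU(s)G(t-s)\,ds$ has the continuous derivative
$$
\dot\Psi(t)=U(t)\big(G(0)-iH_0\Psi_0\big)+\int_0^tU(t-s)G'(s)\,ds .
$$
By (2) again, $h^{-1}(U(h)-1)\Psi(t)\to\dot\Psi(t)-G(t)$ as $h\downarrow0$. So $\Psi(t)\in D(H_0)$, and $-iH_0\Psi=\dot\Psi-G$ is continuous. ∎

## 3. Proof of Theorem 1

It suffices to treat $0<\epsilon<1$. Apply Theorem 2 with $X=L^2(\mathbb R^N)$ and $B$ the operator of multiplication by $\mu$. The feedback is
$$
u_\epsilon(\Psi)=-2\operatorname{Im}\Big[\langle\Psi,\phi_0\rangle\langle\phi_0,\mu\Psi\rangle+(1-\epsilon)\sum_{j=1}^M\langle\Psi,\phi_j\rangle\langle\phi_j,\mu\Psi\rangle\Big].
$$

By (S), the $\lambda_k$ are all the eigenvalues of $H_0$, listed with multiplicity. They are simple, because $\lambda_j=\lambda_k$ with $j\neq k$ would violate A3 for the pairs $(j,k)$ and $(k,j)$. Thus A3 gives (H2), and A4 gives (H1). By A1 and A2,
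$$
\langle\Psi_0,A\Psi_0\rangle=1-\epsilon+\epsilon|\alpha_0|^2>1-\epsilon .
$$
Parts (a) and (b) give a unique weak solution, of norm one, with
$$
\lim_{t\to\infty}|\langle\phi_0,\Psi(t)\rangle|^2\ge1-\epsilon+\epsilon|\alpha_0|^2>1-\epsilon .
$$
Finally, $\Psi_0\in D(H_0)$ by A1. Part (c) gives $\Psi\in C^0(\mathbb R_+;D(H_0))\cap C^1(\mathbb R_+;L^2)$, and in particular $\Psi\in C^1(\mathbb R_+;H^{-2})$. ∎

**The domain.** When $D(H_0)=H^2$, as is tacitly assumed in [6], the graph norm is equivalent to the $H^2$ norm. We have then proved $\Psi\in C^0(\mathbb R_+;H^2)$, exactly as stated there. The equality holds under (A) for $N=2$ and $N\ge4$, because $V$ is bounded. It also holds for $N=1,3$ whenever $V\in L^2+L^\infty$.

For rougher potentials the assertion must be read with $D(H_0)$, since $H^2$ regularity can fail already at $t=0$. For example, take $N=1$ and $V=-\delta|x|^{-1/2}\mathbf 1_{\{|x|<1\}}$ with $\delta>0$ small. The ground state $\phi_0$ is continuous and positive, so $\phi_0''=(V-\lambda_0)\phi_0\notin L^2$.

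## 4. Remarks

**Why dispersion is not needed.** The feedback sees the continuous spectrum only through the finitely many fixed vectors $B\phi_k$. So it is enough to apply (5) to these vectors. No rate of convergence is required, because $t\to\infty$ is taken before $T\to\infty$ in (7).

**The other feedback laws of [6].** Up to sign convention and normalization, these are $u=cF|F|^\alpha$ with $c>0$ and $\alpha\ge0$. The same proof covers them. Now $\dot W=c|F(\Psi)|^{2+\alpha}$, so Hölder's inequality gives (4) for both $u$ and $F(\Psi)$. Starting Step 3 from $F(\Psi(t+s))$ gives (7) with right side
$$
r_T+\frac1T\int_t^{t+T}|F(\Psi)|+4b^2\int_t^{t+T}|u| .
$$
The rest is unchanged.

**The infinite square well.** Theorem 2 does not require $\phi_0,\dots,\phi_M$ to exhaust the eigenvectors. It therefore also gives the stabilization theorem of Beauchard and Mirrahimi for the square well with a small nonzero static field [2, Theorem 2.1 of the arXiv version]. Their spectral Propositions 2.3 and 2.4 supply (H1) and (H2), and the state-dependent part of their feedback is $F/2$.
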